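\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\vep}{\varepsilon}
\newcommand{\bk}{\backslash}
\newcommand{\up}{\mathbb{U}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dt}[1]{(#1)^{\textstyle\cdot}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title[Liouville action and holography by reflection]{Liouville action and holography by reflection in the limit set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Park and Teo on the Liouville action of a quasi-Fuchsian group with parabolic and elliptic elements. Using an equivariant reflection in the limit set, we write the action as the integral of an invariant two-form plus one value of the Bloch--Wigner function for each elliptic generator. We obtain the holography principle by integrating the volume form along the geodesics that join a point to its reflection. The Fuchsian value of the classical action and its two variation formulas follow from the same expression.
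\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give new proofs of the two main theorems of Park and Teo \cite{PT}. One describes the classical Liouville action on a quasi-Fuchsian deformation space. The other is the \emph{holography principle}, which identifies the Liouville action with a renormalized volume. This principle was established by Krasnov \cite{Kr} for classical Schottky groups and by Takhtajan and Teo \cite{TT} for a large class of purely loxodromic groups. Parabolic elements were admitted in \cite{PTT} and elliptic elements in \cite{PT}. What is new here is a formula for the action that involves no fundamental domain.

We begin with the notation needed for the statements. Let $\Gamma$ be a finitely generated quasi-Fuchsian group whose limit set $\mathcal{C}$ separates the region of discontinuity $\Omega$ into invariant components $\Omega_1$ and $\Omega_2$. The surfaces $X=\Gamma\bk\Omega_1$ and $Y=\Gamma\bk\Omega_2$ have genus $g$, $n$ punctures, and $r$ ramification points of orders $m_1,\dots,m_r$. Their hyperbolic metric is denoted by $e^{\varphi}|dz|^2$, and each has area $2\pi\chi(X)$, where
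\[
\chi(X)=2g-2+n+\sum_{j=1}^r\Big(1-\frac1{m_j}\Big)>0 .
\]
Let $\mathcal{CM}(X\sqcup Y)$ be the set of smooth $\Gamma$-invariant metrics $e^{\phi}|dz|^2$ on $\Omega$ with $\phi-\varphi$ bounded. The Liouville action $S[\phi]$ is recalled in \eqref{e:S}. The \emph{classical} action $S=S[\varphi]$ is a function on the deformation space $\mathfrak{D}(\Gamma)$. Finally, $D(k)=\im\mathrm{Li}_2(k)+\arg(1-k)\log|k|$ is the Bloch--Wigner function. The first result is \cite[Theorem 1.1]{PT}, proved below as Theorems \ref{t:fuchs}, \ref{t:first} and \ref{t:second}.

\begin{theorem}\label{t:A}
If $\Gamma$ is Fuchsian, then
\[
S=8\pi\chi(X)+4\sum_{j=1}^r D\big(e^{2\pi i/m_j}\big).
\]
On $\mathfrak{D}(\Gamma)$ we have $\pa S=\vartheta$ and $\bar\pa\pa S=-2i\omega_{WP}$, where $\vartheta$ is the $(1,0)$-form given by the quadratic differential $2\varphi_{zz}-\varphi_z^2$ and $\omega_{WP}$ is the Weil--Petersson form.
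\end{theorem}

A metric in $\mathcal{CM}(X\sqcup Y)$ also determines a truncation of the hyperbolic orbifold $M=\Gamma\bk\up^3$, and with it the Einstein--Hilbert action $\mathcal{E}[\phi]$ of \eqref{e:EH}, which is $-4$ times the renormalized volume. The second result is \cite[Theorem 1.2]{PT}, proved below as Theorem \ref{t:hol}.

\begin{theorem}\label{t:B}
For every $e^{\phi}|dz|^2\in\mathcal{CM}(X\sqcup Y)$,
\[
\mathcal{E}[\phi]=S[\phi]-\iint\limits_{X\sqcup Y}e^{\phi}d^2z-8\pi\chi(X)\log2-4\sum_{j=1}^r D\big(e^{2\pi i/m_j}\big).
\]
\end{theorem}

No condition is placed on the derivatives of $\phi$ at the punctures. Thus $S[\phi]$ may be $+\infty$, and we prove the equality in $(-\infty,+\infty]$.

The action is defined by cochains because $|\phi_z|^2d^2z$ depends on the position of $\infty$, which $\Gamma$ moves. Our idea is to replace $\infty$ by a point that moves with $z$, namely its image $w=w(z)$ under an equivariant reflection in $\mathcal{C}$. With $\ell=\phi(z)+\phi(w)+2\log(|z-w|^2/4)$, this leads to
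\begin{equation}\label{e:intro}
\begin{split}
S[\phi]={}&\iint\limits_{X\sqcup Y}\Big(\Big|\phi_z+\frac{2}{z-w}\Big|^2+e^{\phi}\Big)d^2z\\
&+2\int_X(\ell-2)\,\im\frac{dw\wedge dz}{(z-w)^2}+4\sum_{j=1}^r D\big(e^{2\pi i/m_j}\big),
\end{split}
\end{equation}
where both integrands are invariant. The geodesics from $z$ to $w(z)$ sweep out $M$, and elementary integrals along them produce the same two-form.

The proof of holography in \cite{PT} follows \cite{TT}, as does the recent treatment of Schottky orbifolds in \cite{MNT}. It builds a double complex on a fundamental polyhedron, descends the volume form through it, and then evaluates four further boundary terms at the cusps and singular lines. The elliptic terms in the two theorems come there from two separate dilogarithm integrations. We need none of these steps. The function $D$ enters once, through its differential, and no cochain has to be varied. There is also a geometric approach to the variation of the renormalized volume by equidistant foliations, due to Krasnov and Schlenker \cite{KS} and extended to rank one cusps in \cite{GMR}. We use neither such foliations nor the Schl\"afli formula. Apart from the definitions in \cite{PT}, we rely only on standard facts about Kleinian groups and Teichm\"uller spaces, stated where they are used.

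Several ingredients have precedents. Quasiconformal reflections go back to Ahlfors \cite{Ah}, and Epstein \cite{Ep} related them to families of geodesics in $\up^3$. Aldrovandi \cite{Al} showed that the Liouville cocycle transgresses the Bloch--Wigner class. Lemma \ref{l:dilog} is in that spirit, and he too uses the vanishing of $H^3(M)$. Up to a constant, $dw\wedge dz/(z-w)^2$ is the area form of a complex metric in the sense of Bonsante and El Emam \cite{BE}, and for closed surfaces \eqref{e:GB} follows from their Gauss--Bonnet theorem. Volume is measured by pull-back under a map that need not be injective in \cite{BBVW}. The harmonic representative in the proof of Theorem \ref{t:second} comes from the horizontal lift of Siu and Schumacher, see \cite{Sch}.

The paper is arranged as follows. Section \ref{s:action} proves \eqref{e:intro} and evaluates it for Fuchsian groups. Section \ref{s:var} derives the variation formulas. Section \ref{s:vol}, which does not use Section \ref{s:var}, proves the holography principle. Appendix \ref{s:cusp} contains the elementary estimates at the cusps.

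\section{The Liouville action as an invariant integral}\label{s:action}

We normalize $\Gamma$ so that $\infty\in\mathcal{C}$, and write $d^2z=\frac i2dz\wedge d\bar z$. Among the standard generators of $\Gamma$, let $\kappa_1,\dots,\kappa_n$ be the parabolic ones, with fixed points $x_i\in\mathcal{C}$. Let $\tau_1,\dots,\tau_r$ be the elliptic ones, with fixed points $z_j\in\Omega_1$ and $\tau_j'(z_j)=e^{2\pi i/m_j}$. A \emph{cusp coordinate} is a M\"obius coordinate $z=x+iy$ in which some $\kappa_i$ is $z\mapsto z\pm1$.

A \emph{reflection} for $\Gamma$ is an involutive homeomorphism $w$ of $\hat{\mathbb{C}}$ that commutes with $\Gamma$, fixes $\mathcal{C}$ pointwise and exchanges $\Omega_1$ with $\Omega_2$. We require it to be smooth on $\Omega$, with bounded first derivatives for large $|y|$ in each cusp coordinate. Reflections exist by Lemma \ref{l:exist}. We fix one, and \emph{a tilde always denotes pull-back by $w$}. Since $w$ reverses orientation, a two-form $\varpi$ on $X\sqcup Y$ satisfies
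\begin{equation}\label{e:flip}
\int_X\tilde\varpi=-\int_Y\varpi,\qquad \int_{X\sqcup Y}\tilde\varpi=-\int_{X\sqcup Y}\varpi .
\end{equation}

\subsection{Chains and cochains}

We recall the definition of the action from \cite[\S\S2.1--2.2]{PT}. Chains are sums of symbols $e\otimes[\gamma_1|\cdots|\gamma_q]$, where $e$ is a singular chain. The operator $\pa'$ takes the boundary of $e$, and
\begin{align*}
\pa''(e\otimes[\gamma])&=\gamma^{-1}e-e,\\
\pa''(e\otimes[\gamma_1|\gamma_2])&=\gamma_1^{-1}e\otimes[\gamma_2]-e\otimes[\gamma_1\gamma_2]+e\otimes[\gamma_1].
\end{align*}
A cochain is a family of forms $\varpi_{\gamma_1,\dots,\gamma_q}$, paired with chains by integration. The adjoint of $\pa''$ is denoted by $\delta$. For a single form, $(\delta\varpi)_{\gamma^{-1}}=\gamma^*\varpi-\varpi$.

Let $F_1\subset\Omega_1$ be the image of a standard Fuchsian fundamental polygon under a Riemann map $J_1:\up\to\Omega_1$. Its side pairings define a chain $L_1$, and the relation among the generators defines a chain $V_1$ on its ordinary vertices, so that
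\begin{equation}\label{e:chains}
\pa'F_1=\pa''L_1,\qquad
\pa'L_1=\pa''V_1-\sum_{i=1}^n x_i\otimes[\kappa_i]-\sum_{j=1}^r z_j\otimes[\tau_j].
\end{equation}
We use only these defining relations. The chain $W_1$ is obtained from $V_1$ by replacing each vertex with a path in $\Omega_1$ that reaches it from a base point $o\in\mathcal{C}\setminus\Gamma(\infty)$. Let $F_2,L_2,W_2$ be the images of $F_1,L_1,W_1$ under $w$. Put
\[
\omega=\big(|\phi_z|^2+e^{\phi}\big)dz\wedge d\bar z,\qquad
\check\theta_{\gamma^{-1}}=\Big(\phi-\log\Big|\frac{\gamma''}{\gamma'}\Big|^2\Big)\Big(\frac{\gamma''}{\gamma'}dz-\frac{\ov{\gamma''}}{\ov{\gamma'}}d\bar z\Big),
\]
with $\check\theta_{\gamma^{-1}}=0$ if $\gamma(\infty)=\infty$. The Liouville action is
\begin{equation}\label{e:S}
S[\phi]=\frac i2\Big(\langle\omega,F_1-F_2\rangle-\langle\check\theta,L_1-L_2\rangle+\langle\delta\check\theta,W_1-W_2\rangle\Big).
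\end{equation}

\begin{remark}
In \cite{PT} the chains in $\Omega_2$ are defined by an equivariant quasiconformal extension of $J_1$ to the sphere. This is the construction above, with $w(J_1(z))=J_1(\bar z)$. Some regularity of the extension is implicit there, because forms are integrated over the sides of $F_2$. Our conditions on $w$ specify it, and they restrict neither $\Gamma$ nor $\phi$.
\end{remark}

Set $\omega_0=|\phi_z|^2d^2z$, $\theta=\frac i2\check\theta$ and $A[\phi]=\iint_{X\sqcup Y}e^\phi d^2z$. If $p=\gamma^{-1}(\infty)$ is finite, then $\gamma''/\gamma'=-2/(z-p)$, so
\begin{equation}\label{e:theta}
\theta_{\gamma^{-1}}=2\Big(\phi+\log\frac{|z-p|^2}{4}\Big)\im\frac{dz}{z-p}.
\end{equation}
In this notation \eqref{e:S} reads
\begin{equation}\label{e:S2}
S[\phi]-A[\phi]=\langle\omega_0-\tilde\omega_0,F_1\rangle-\langle\theta-\tilde\theta,L_1\rangle+\langle\delta(\theta-\tilde\theta),W_1\rangle .
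\end{equation}

\subsection{The invariant two-form}

We now put $w=w(z)$ in place of $p$ in \eqref{e:theta}. Define real forms $\alpha,\beta,\eta$ and a function $\lambda$ on $\Omega$ by
\[
a=\frac{dz}{z-w}=\beta+i\alpha,\qquad \lambda=\phi+\log\frac{|z-w|^2}{4},\qquad \eta=2(\lambda\alpha-\tilde\lambda\tilde\alpha).
\]
The two-form that we shall integrate is
\[
\Lambda=\omega_0-\tilde\omega_0+d\eta .
\]
To see that it is invariant, we also introduce
\[
\ell=\lambda+\tilde\lambda,\qquad \Psi=\psi\,dz=\phi_zdz+2a,\qquad K=\frac{dw\wedge dz}{(z-w)^2},\qquad \sigma=\im K .
\]
From $a+\tilde a=d\log(z-w)$ and $K=da=-d\tilde a=a\wedge\tilde a$ we get
\begin{gather}
d\lambda=d\phi+2\beta+2\tilde\beta,\qquad \sigma=d\alpha=-d\tilde\alpha=\beta\wedge\tilde\alpha-\tilde\beta\wedge\alpha,\label{e:struct}\\
d\eta=2\,d\lambda\wedge\alpha-2\,d\tilde\lambda\wedge\tilde\alpha+2\ell\sigma.\label{e:deta}
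\end{gather}
For $\gamma\in\Gamma$ with bottom row $(c,d)$, let
\[
k=k_\gamma=\frac{cz+d}{cw+d},\qquad\text{so that}\quad \tilde k=1/k .
\]
Since $\gamma z-\gamma w=(z-w)/\big((cz+d)(cw+d)\big)$ and $\phi\circ\gamma=\phi+4\log|cz+d|$,
\begin{equation}\label{e:law}
\gamma^*a=a-d\log(cz+d),\qquad \gamma^*\lambda=\lambda+2\log|k| .
\end{equation}
The same rules describe an arbitrary M\"obius change of coordinate.

\begin{lemma}\label{l:inv}
The objects $\ell$, $\Psi$, $K$ and $\Lambda$ are $\Gamma$-invariant and independent of the M\"obius coordinate. Moreover,
\begin{gather}
\Lambda=\frac i2\Big(\Psi\wedge\ov\Psi-\tilde\Psi\wedge\ov{\tilde\Psi}\Big)+2(\ell-2)\sigma,\label{e:Lambda}\\
\int_X\sigma=-\pi\chi(X).\label{e:GB}
\end{gather}
\end{lemma}

\begin{proof}
For $\ell$, $\Psi$ and $K$ the invariance follows from \eqref{e:law}. Expanding the square,
\[
|\psi|^2d^2z=\omega_0+2\,d\phi\wedge\alpha+4\beta\wedge\alpha=\omega_0+2\,d\lambda\wedge\alpha-4\tilde\beta\wedge\alpha .
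\]
Subtract the reflected identity and use \eqref{e:struct} and \eqref{e:deta}. This gives \eqref{e:Lambda}, and hence the invariance of $\Lambda$. For $\phi=\varphi$, the Liouville equation $\varphi_{z\bar z}=\frac12e^\varphi$ gives $d\im\Psi=e^\varphi d^2z+2\sigma$. As $\Psi=O(1/|y|)$ in the cusps by Lemma \ref{l:cusp}, Stokes' theorem yields \eqref{e:GB}.
\end{proof}

By Lemma \ref{l:cusp}, $(\ell-2)\sigma$ is absolutely integrable. So \eqref{e:flip} and \eqref{e:Lambda} show that $\int_X\Lambda$ is well defined in $(-\infty,+\infty]$.

We need three properties of the Bloch--Wigner function: it is continuous, $D(1)=0$, and for $k\neq0,1$
\[
dD(k)=\log|k|\,d\arg(1-k)-\log|1-k|\,d\arg k .
\]

\begin{lemma}\label{l:dilog}
Let $B_{\gamma^{-1}}=D(k_\gamma)$. Then $\delta\eta+\theta-\tilde\theta=4\,dB$.
\end{lemma}

\begin{proof}
If $c=0$, every term vanishes. Otherwise let $p=\gamma^{-1}(\infty)$ and $\varkappa=d\arg(z-p)$. Then
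\[
k=\frac{z-p}{w-p},\qquad 1-k=\frac{w-z}{w-p},
\]
and \eqref{e:theta} says $\frac12\theta_{\gamma^{-1}}=(\lambda+2\log|k|-2\log|1-k|)\varkappa$. By \eqref{e:law}, $\gamma^*(\lambda\alpha)=(\lambda+2\log|k|)(\alpha-\varkappa)$. Hence
\[
\gamma^*(\lambda\alpha)-\lambda\alpha+\tfrac12\theta_{\gamma^{-1}}=2\log|k|\,\alpha-2\log|1-k|\,\varkappa .
\]
Subtracting the reflected identity, in which $k$ becomes $1/k$, we obtain
\[
\tfrac12(\delta\eta+\theta-\tilde\theta)_{\gamma^{-1}}=2\log|k|\,(\alpha+\tilde\alpha-\tilde\varkappa)-2\log|1-k|\,(\varkappa-\tilde\varkappa).
\]
The forms in parentheses on the right are $d\arg(1-k)$ and $d\arg k$.
\end{proof}

In view of \eqref{e:Lambda}, the next theorem is the formula \eqref{e:intro}.

\begin{theorem}\label{t:formula}
For $e^{\phi}|dz|^2\in\mathcal{CM}(X\sqcup Y)$,
\[
S[\phi]=A[\phi]+\int_X\Lambda+4\sum_{j=1}^r D\big(e^{2\pi i/m_j}\big).
\]
\end{theorem}

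\begin{proof}
Stokes' theorem, which applies at the cusps by Lemma \ref{l:arcs}, gives
\[
\langle\omega_0-\tilde\omega_0,F_1\rangle=\int_X\Lambda-\langle\eta,\pa'F_1\rangle=\int_X\Lambda-\langle\delta\eta,L_1\rangle .
\]
Insert this in \eqref{e:S2} and use Lemma \ref{l:dilog} and $\delta^2=0$:
\[
S[\phi]-A[\phi]=\int_X\Lambda-4\langle dB,L_1\rangle+4\langle d\delta B,W_1\rangle .
\]
As $z\to o$ we have $w\to o$, so every $k_\gamma$ tends to $1$ and $\delta B$ tends to $0$. Therefore $\langle d\delta B,W_1\rangle=\langle B,\pa''V_1\rangle$. Likewise $B_{\kappa_i}\to0$ at $x_i$ if $x_i$ is finite, and $B_{\kappa_i}=0$ if $x_i=\infty$. By \eqref{e:chains}, the last two terms thus add up to $4\sum_jB_{\tau_j}(z_j)$.

The fixed points of $\gamma=\tau_j^{-1}$ are $z_j$ and $w(z_j)$, so $cz_j+d$ and $cw(z_j)+d$ are its two eigenvalues. Hence $k_\gamma(z_j)=(cz_j+d)^2=\tau_j'(z_j)=e^{2\pi i/m_j}$.
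\end{proof}

\subsection{The Fuchsian case}

Let $\Gamma$ be Fuchsian, $w=\bar z$ and $\phi=\varphi=-2\log|y|$. Then $\Psi=0$ and $\ell=0$, so $\int_X\Lambda=4\pi\chi(X)$ by Lemma \ref{l:inv}. Since also $A[\varphi]=4\pi\chi(X)$, Theorem \ref{t:formula} gives the following.

\begin{theorem}\label{t:fuchs}
For a Fuchsian group, $S=8\pi\chi(X)+4\sum_{j=1}^rD(e^{2\pi i/m_j})$.
\end{theorem}

\section{First and second variations of the classical action}\label{s:var}

In this section $\phi=\varphi$, and all integrals are over $X\sqcup Y$. By Corollary \ref{c:indep}, we may compute $S$ with any reflection. Theorem \ref{t:formula}, Lemma \ref{l:inv} and \eqref{e:flip} give
\begin{equation}\label{e:Scl}
S=\frac i2\int\Big(\Psi\wedge\ov\Psi-\ell\,(K-\ov K)\Big)+8\pi\chi(X)+4\sum_{j=1}^rD\big(e^{2\pi i/m_j}\big).
\end{equation}

It suffices to work at the base point of $\mathfrak{D}(\Gamma)$, since $\Gamma$ is arbitrary. The holomorphic cotangent space there is the finite-dimensional space of integrable holomorphic quadratic differentials $Q$ on $X\sqcup Y$. These decay exponentially in the cusps, and they pair with Beltrami differentials by $\int Q\mu\,d^2z$. By duality, every tangent vector is represented by a smooth $\mu$ with compact support in $X\sqcup Y$. Fix such a $\mu$.

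Let $f^\vep$ be the quasiconformal map with coefficient $\vep\mu$ that fixes $0,1,\infty$. It is smooth on $\Omega$ and holomorphic in $\vep$ \cite{AB}. Conjugation by $f^\vep$ turns $\Gamma$ and $w$ into a group $\Gamma^\vep$ and a reflection for it. We pull back the objects $\ell,\Psi,K$ of $\Gamma^\vep$ by $f^\vep$, so that they become $\Gamma$-invariant, and denote $\pa/\pa\vep$ at $\vep=0$ by a dot. Lemma \ref{l:family} allows differentiation under the integral sign and the integrations by parts below.

Let $v=\dot f$, so that $v_{\bar z}=\mu$ and $\dt{\bar f}=0$. Write $\varphi_\vep$ for the derivative of $\varphi^\vep(z)$ at $\vep=0$ with $z$ fixed. The function
\[
h=\dt{\varphi^\vep\circ f^\vep+\log|f^\vep_z|^2}=\varphi_\vep+\varphi_zv+v_z
\]
is $\Gamma$-invariant. Directly from the definitions,
\begin{equation}\label{e:dots}
\dot\Psi=\dot\psi\,dz+\psi\,dv,\qquad \dt{\ov\Psi}=b\,d\bar z,\qquad \dt{\ov K}=0,
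\end{equation}
where
\begin{equation}\label{e:b}
b=\varphi_{\vep\bar z}+\varphi_{z\bar z}v=h_{\bar z}-\mu_z-\varphi_z\mu .
\end{equation}
The area and $\int\sigma$ do not depend on $\vep$, so $\int he^\varphi d^2z=0$ and $\int\dot K=0$.

\begin{theorem}\label{t:first}
With $\vartheta=2\varphi_{zz}-\varphi_z^2$ we have $\dot S=\int\vartheta\mu\,d^2z$. That is, $\pa S=\vartheta$.
\end{theorem}

\begin{proof}
Put $\rho=\Psi+\ov\Psi=d\varphi+4\beta$. Then $\rho+\tilde\rho=d\ell$ and $d\rho=2(K+\ov K)$. By \eqref{e:dots},
\[
\dt{\Psi\wedge\ov\Psi}=\dot\rho\wedge\rho+(\psi^2\mu+2\psi b)\,dz\wedge d\bar z .
\]
By \eqref{e:flip}, $\int\dot\rho\wedge\rho=-\int(d\dot\ell-\dot\rho)\wedge(d\ell-\rho)$. Expanding and integrating by parts,
\[
\int\dot\rho\wedge\rho=\frac12\int(\ell\,d\dot\rho-\dot\ell\,d\rho)=\int\big(\ell\dot K-\dot\ell(K+\ov K)\big).
\]
Hence the derivative of \eqref{e:Scl} is
\[
\dot S=\int(\psi^2\mu+2\psi b)\,d^2z-i\int\dot\ell K .
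\]
In $\dot\ell K+\dot K$ the variations of $z-w$ cancel, leaving $T-\tilde T$ with
\[
T=(h-v_z)K+\frac{dw\wedge dv}{(z-w)^2}=\frac{\mu w_z-hw_{\bar z}}{(z-w)^2}\,dz\wedge d\bar z .
\]
Thus $\int\dot\ell K=2\int T$. Substitute the second expression in \eqref{e:b} for $b$, and integrate by parts using the invariant forms $h\Psi$ and $\psi\mu\,d\bar z$. We find
\begin{align*}
\dot S={}&\int\mu\Big(\psi^2-2\varphi_z\psi+2\psi_z-\frac{4w_z}{(z-w)^2}\Big)d^2z\\
&-\int h\Big(2\psi_{\bar z}-\frac{4w_{\bar z}}{(z-w)^2}\Big)d^2z .
\end{align*}
Since $\psi=\varphi_z+2/(z-w)$, the first bracket is $\vartheta$ and the second is $2\varphi_{z\bar z}=e^\varphi$. The second integral therefore vanishes.
\end{proof}

Recall that a Beltrami differential is \emph{harmonic} if it has the form $\mu_0=e^{-\varphi}\ov Q$, and that $\omega_{WP}(\mu_0,\bar\mu_0)=\frac i2\int|\mu_0|^2e^\varphi d^2z$.

\begin{theorem}\label{t:second}
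On $\mathfrak{D}(\Gamma)$ we have $\bar\pa\pa S=-2i\omega_{WP}$.
\end{theorem}

\begin{proof}
The tangent to the curve $\Gamma^\vep$ at $\vep$ is represented by the Beltrami differential whose value at $f^\vep(z)$ is $\mu(1-|\vep\mu|^2)^{-1}f^\vep_z/\ov{f^\vep_z}$. Theorem \ref{t:first} and a change of variables give
\[
\pa_\vep S=\int(\vartheta^\vep\circ f^\vep)(f_z^\vep)^2\mu\,d^2z .
\]
As $f^\vep$ is holomorphic in $\vep$ and $\vartheta^\vep$ is holomorphic in $z$, at $\vep=0$ we get $\pa_{\bar\vep}\pa_\vep S=\int Q\mu\,d^2z$ with $Q=\pa_{\bar\vep}\vartheta^\vep|_{\vep=0}$. This $Q$ is a holomorphic quadratic differential for $\Gamma$, integrable by Lemma \ref{l:family}. By \eqref{e:b} and the Liouville equation,
\[
\mu_0:=-e^{-\varphi}\ov Q=-2\big(e^{-\varphi}\varphi_{\vep\bar z}\big)_{\bar z}=\mu-2\big(e^{-\varphi}b\big)_{\bar z}.
\]
The vector field $e^{-\varphi}b\,\pa_z$ is invariant and is $O(|y|)$ in the cusps. By Stokes' theorem, $\mu$ and the harmonic differential $\mu_0$ represent the same tangent vector. Hence
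\[
\pa_{\bar\vep}\pa_\vep S\big|_{\vep=0}=\int Q\mu_0\,d^2z=-\int|\mu_0|^2e^\varphi d^2z,
\]
and polarization completes the proof.
\end{proof}

\section{Renormalized volume and the holography principle}\label{s:vol}

We write points of $\up^3$ as $(\xi,t)$ with $\xi=x+iy$ and $t>0$. The volume form is $\vol=t^{-3}d^2\xi\wedge dt$. We use the standard description of rank one cusps \cite[\S3.6]{Mar}, \cite[\S2.1]{GMR}. For large $R_0$, the sets $U_i=\{y^2+t^2>R_0^2\}/\langle\kappa_i\rangle$, written in cusp coordinates, embed disjointly in $\Gamma\bk(\up^3\cup\Omega)$, and their union has compact complement.

\subsection{The truncation}

A \emph{level defining function} for $\phi$ is a $\Gamma$-invariant function $f$, smooth near $\Omega$ in $\up^3\cup\Omega$, with the following properties.
\begin{enumerate}
\item[(f1)] $f=te^{\phi(\xi)/2}+O(t^3)$, locally uniformly on $\Omega$.
\item[(f2)] In each cusp coordinate, $f=te^{\phi(\xi)/2}$ for $|y|$ large and $t$ small.
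\end{enumerate}
The functions $te^{\phi/2}$ formed in two M\"obius coordinates differ by $O(t^3)$, so a partition of unity produces such an $f$. Condition (f2) is the normalization of \cite[\S4.3]{PT}, which is stated there for a cusp at $\infty$ and used at every cusp.

As in \cite{PT}, the compact set $M_\vep$ is obtained from $M$ by removing the layer $\{f<\vep\}$ along the conformal boundary, the set $\{t>\vep^{-1}\}\cup\{|y|>\vep^{-1/2}\}$ in each cusp, and the tube of radius $\operatorname{arsinh}\vep$ about each singular line. Let $\Sigma_\vep$ be the part of $\pa M_\vep$ where $f=\vep$. With $V_\vep$ the volume of $M_\vep$ and $A_\vep$ the area of $\Sigma_\vep$,
\begin{equation}\label{e:EH}
\mathcal{E}[\phi]=-4\lim_{\vep\to0}\Big(V_\vep-\frac12A_\vep+2\pi\chi(X)\log\vep\Big).
\end{equation}
The tubes have length $O(|\log\vep|)$. They change $V_\vep$ by $O(\vep^2|\log\vep|)$ and $A_\vep$ by $O(\vep^2)$, so from now on we leave them in $M_\vep$.

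\subsection{The geodesics from $z$ to $w$}

For $z\in\Omega$, the geodesic from $z$ to $w=w(z)$ is parametrized by
\[
G(z,s)=\Big((1-s)z+sw,\ |z-w|\sqrt{s(1-s)}\Big),\qquad 0<s<1 .
\]
The group $\Gamma$ permutes these geodesics, and $G(w,s)=G(z,1-s)$. Along $G$,
\[
d\xi=(z-w)\big((1-s)a-s\tilde a-ds\big),\qquad \frac{dt}{t}=\beta+\tilde\beta+\frac{(1-2s)\,ds}{2s(1-s)} .
\]
The first equality gives
\begin{equation}\label{e:G2}
G^*\frac{d^2\xi}{t^2}=\big((1-s)\beta-s\tilde\beta-ds\big)\wedge\Big(\frac{\alpha}{s}-\frac{\tilde\alpha}{1-s}\Big).
\end{equation}
Multiplying by $dt/t$ and using \eqref{e:struct}, we get
\begin{equation}\label{e:G3}
\begin{split}
G^*\vol&=\frac12\Big(\frac\beta s+\frac{\tilde\beta}{1-s}\Big)\wedge\Big(\frac{\alpha}{s}-\frac{\tilde\alpha}{1-s}\Big)\wedge ds\\
&=\frac12\Big(\frac{\beta\wedge\alpha}{s^2}-\frac{\tilde\beta\wedge\tilde\alpha}{(1-s)^2}-\frac{\sigma}{s(1-s)}\Big)\wedge ds .
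\end{split}
\end{equation}

As a function of $(z,\sqrt s)$, the map $G$ is smooth up to $s=0$. There it is the inclusion of $\Omega$ and has invertible differential. So the geodesics foliate a collar of each compact part of $X\sqcup Y$. By (f1), $f\circ G=2\sqrt s\,e^{\lambda/2}(1+O(s))$. The implicit function theorem shows that, for small $\vep$, the geodesic crosses $\{f=\vep\}$ at $s=q(z)$ and $s=1-\tilde q(z)$, where
\begin{equation}\label{e:q}
-\log q=\lambda+2\log\frac2\vep+O(\vep^2).
\end{equation}
The error is a smooth function of $(z,\vep)$, so \eqref{e:q} may be differentiated in $z$.

Let $\mathcal{V}$ be the two-form on $\Omega$ obtained by integrating $G^*\vol$ over $q\le s\le1-\tilde q$. Let $\mathcal{A}$ be the area form of $\{f=\vep\}$, pulled back by $z\mapsto G(z,q(z))$. The next lemma is the holography principle in pointwise form.

\begin{lemma}\label{l:local}
Locally uniformly on $\Omega$,
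\[
\mathcal{V}-\frac12\big(\mathcal{A}-\tilde{\mathcal{A}}\big)=-\frac14\Lambda-2\sigma\log\frac2\vep+O(\vep^2).
\]
\end{lemma}

\begin{proof}
We work modulo $O(\vep^2)$ and put $P=(q^{-1}-1)\beta\wedge\alpha$. By \eqref{e:G3} and \eqref{e:q},
\[
\mathcal{V}=\frac12(P-\tilde P)-\frac12\ell\sigma-2\sigma\log\frac2\vep .
\]
The level surface is locally a graph with $\log t=\log\vep-\frac12\phi(\xi)+O(\vep^2)$, again with smooth error. Its area form $\sqrt{1+|\nabla t|^2}\,t^{-2}d^2\xi$ is therefore $t^{-2}d^2\xi+\frac12\omega_0$. Setting $s=q$ in \eqref{e:G2} and using $dq/q=-d\lambda$, we find
\[
\mathcal{A}=P-(\beta\wedge\tilde\alpha+\tilde\beta\wedge\alpha)+d\lambda\wedge\alpha+\frac12\omega_0 .
\]
The term in parentheses is unchanged by the reflection, so it drops out of $\mathcal{A}-\tilde{\mathcal{A}}$. The lemma now follows from \eqref{e:deta}.
\end{proof}

\subsection{Holography}

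The geodesics may cross one another inside $M$. This does no harm, because the volume form is exact.

\begin{lemma}\label{l:nu}
There is a smooth $\Gamma$-invariant two-form $\nu$ on $\up^3$ with $d\nu=\vol$ that equals $-\frac12t^{-2}d^2\xi$ on $\{y^2+t^2>4R_0^2\}$ in each cusp coordinate.
\end{lemma}

\begin{proof}
The group $\Gamma$ has a torsion-free normal subgroup of finite index, by Selberg's lemma. The corresponding cover of $M$ is a connected noncompact three-manifold, so $\vol$ has a primitive on it. Average this primitive over the deck group. On $U_i$, which has the homotopy type of a circle, the result differs from $-\frac12t^{-2}d^2\xi$ by an exact form $d\varpi_i$. Subtract $d(\zeta_i\varpi_i)$, where $\zeta_i$ is supported in $U_i$ and equals $1$ for $y^2+t^2>4R_0^2$.
\end{proof}

Let $X_R$ be the compact part of $X$ left after cutting the cusps at $|y|=R$. In a cusp coordinate, the point $G(z,s)$ satisfies
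\[
y^2+t^2\ge(1-s)(\im z)^2+s(\im w)^2 .
\]
By Lemma \ref{l:cusp}, we can therefore fix $R$ so large that $\nu=-\frac12t^{-2}d^2\xi$ near all geodesics over $\pa X_R$. We also take $R$ large enough that this formula and (f2) apply over a neighborhood of the closure of
\[
E=(X\setminus X_R)\cup w(X\setminus X_R).
\]

For small $\vep$, write $\Sigma_\vep=\Sigma'\cup\Sigma''$, where $\Sigma'$ is the diffeomorphic image of $X_R\cup w(X_R)$ under $z\mapsto G(z,q(z))$. By (f2), the rest $\Sigma''$ is the graph of $t=\vep e^{-\phi/2}=O(\sqrt\vep)$ in cusp coordinates, over a region $E_\vep$ that tends to $E$. We orient $\Sigma_\vep$ by $d^2\xi$, which is opposite to its orientation as part of $\pa M_\vep$. The form $\nu$ vanishes on the walls $|y|=\vep^{-1/2}$, and its integral over the faces $t=\vep^{-1}$ is $O(\vep^{3/2})$. Hence
\[
V_\vep=-\int_{\Sigma'}\nu-\int_{\Sigma''}\nu+o(1).
\]

Let $N$ be the bundle of segments $q\le s\le1-\tilde q$ over $X_R$. It is a compact orbifold, oriented by $d^2z\wedge ds$, and $G$ maps it to $M$. The two ends of $N$ are mapped diffeomorphically onto $\Sigma'$, with orientation reversed. If $N'$ is the part of $\pa N$ over $\pa X_R$, Stokes' theorem on $N$ gives $-\int_{\Sigma'}\nu=\int_NG^*\vol-\int_{N'}G^*\nu$. Thus
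\[
V_\vep-\frac12A_\vep=(\mathrm{I})+(\mathrm{II})+(\mathrm{III})+o(1),
\]
where
\begin{gather*}
(\mathrm{I})=\int_NG^*\vol-\frac12\Area(\Sigma'),\qquad (\mathrm{II})=-\int_{N'}G^*\nu,\\
(\mathrm{III})=-\int_{\Sigma''}\nu-\frac12\Area(\Sigma'').
\end{gather*}

Since $\Area(\Sigma')=\int_{X_R}(\mathcal{A}-\tilde{\mathcal{A}})$, Lemma \ref{l:local} gives
\[
(\mathrm{I})=-\int_{X_R}\Big(\frac14\Lambda+2\sigma\log\frac2\vep\Big)+o(1).
\]

We compute the other two terms in cusp coordinates. By \eqref{e:G2}, on $N'$ we have $-G^*\nu=\frac12\big(\alpha/s-\tilde\alpha/(1-s)\big)\wedge ds$. Integrating in $s$ and using \eqref{e:q},
\begin{align*}
(\mathrm{II})&=\int_{\pa X_R}\Big(\frac14\eta+(\alpha-\tilde\alpha)\log\frac2\vep\Big)+o(1)\\
&=-\int_{X\setminus X_R}\Big(\frac14d\eta+2\sigma\log\frac2\vep\Big)+o(1).
\end{align*}
The last step is Stokes' theorem on $R\le|y|\le R'$ with $R'\to\infty$. It applies because $\eta,\alpha,\tilde\alpha=O(1/|y|)$ by Lemma \ref{l:cusp}.

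On $\Sigma''$ we have $|\nabla t|=t|\phi_z|$, so
\[
(\mathrm{III})=\int_{E_\vep}\frac{1-\sqrt{1+t^2|\phi_z|^2}}{2t^2}\,d^2z=-\frac12\int_{E_\vep}\frac{\omega_0}{1+\sqrt{1+t^2|\phi_z|^2}} .
\]
As $\vep\to0$ this tends to
\[
-\frac14\int_E\omega_0=-\frac14\int_{X\setminus X_R}(\omega_0-\tilde\omega_0),
\]
by dominated convergence if the integral is finite and by Fatou's lemma if it is not.

By Lemma \ref{l:inv}, $\omega_0-\tilde\omega_0+d\eta$ equals $\Lambda$ in a cusp coordinate too. Adding the three terms and using \eqref{e:GB}, we arrive at
\[
\lim_{\vep\to0}\Big(V_\vep-\frac12A_\vep-2\pi\chi(X)\log\frac2\vep\Big)=-\frac14\int_X\Lambda .
\]
Together with Theorem \ref{t:formula}, this proves the following.

\begin{theorem}\label{t:hol}
For $e^{\phi}|dz|^2\in\mathcal{CM}(X\sqcup Y)$ the limit \eqref{e:EH} exists in $(-\infty,+\infty]$, and
\begin{align*}
\mathcal{E}[\phi]&=\int_X\Lambda-8\pi\chi(X)\log2\\
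&=S[\phi]-A[\phi]-8\pi\chi(X)\log2-4\sum_{j=1}^rD\big(e^{2\pi i/m_j}\big).
\end{align*}
\end{theorem}

\begin{corollary}\label{c:indep}
The action $S[\phi]$ does not depend on the reflection, the chains, or the normalization of $\Gamma$. The action $\mathcal{E}[\phi]$ does not depend on the level defining function.
\end{corollary}

\appendix
\section{Behavior at the cusps}\label{s:cusp}

We use one fact repeatedly. Suppose that $H$ is conformal on a half-plane $\{\pm y>y_0\}$ and that $H(z+1)=H(z)+1$. By the removable singularity theorem,
\begin{equation}\label{e:H}
H(z)=z+H_0(e^{\pm2\pi iz}),\qquad\text{with $H_0$ holomorphic at $0$.}
\end{equation}
In a cusp coordinate, $\mathcal{C}\setminus\{\infty\}$ is a periodic curve and lies in a horizontal strip. So each component of $\Omega$ contains such a half-plane.

\begin{lemma}\label{l:exist}
The group $\Gamma$ has a reflection.
\end{lemma}

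\begin{proof}
Extend $J_1$ to a quasiconformal map of the sphere that conjugates a Fuchsian group $\Gamma_1$ to $\Gamma$. On the lower half-plane $\mathbb{L}$ it induces a homeomorphism $\Gamma_1\bk\mathbb{L}\to Y$. This is isotopic, relative to the punctures and ramification points, to a diffeomorphism that is conformal near them. The corresponding lift is quasiconformal and has the same boundary values, so we may use it as $J_1|_{\mathbb{L}}$. Put $w(J_1(z))=J_1(\bar z)$. In a cusp coordinate $\bar w$ has the form \eqref{e:H} for large $|y|$, so its derivative is bounded.
\end{proof}

\begin{lemma}\label{l:cusp}
In a cusp coordinate, as $|y|\to\infty$,
\[
\varphi=-2\log|y|+O(1),\qquad \varphi_z=O(1/|y|),\qquad \vartheta=O(e^{-2\pi|y|}),
\]
and $|z-w|\asymp|\im w|\asymp|y|$. Consequently, for any metric in $\mathcal{CM}(X\sqcup Y)$,
\[
\lambda,\tilde\lambda,\ell=O(1),\qquad a,\tilde a,\eta=O(1/|y|),\qquad K=O(1/y^2).
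\]
\end{lemma}

\begin{proof}
A Riemann map $H$ from a component of $\Omega$ onto the upper or lower half-plane can be normalized to commute with $z\mapsto z+1$. Then $e^\varphi=|H'|^2/(\im H)^2$, and $\vartheta$ is twice the Schwarzian derivative of $H$. The first three estimates follow from \eqref{e:H}.

The reflection exchanges the two ends of the cylinder $\mathbb{C}/\mathbb{Z}$, so $|z-w|\ge|y|+|\im w|$ for large $|y|$. The function $w-z$ is periodic with bounded derivative, so $|z-w|=O(|y|)$. Applying this at the point $w$ gives $|z-w|=O(|\im w|)$. The remaining estimates follow from the definitions.
\end{proof}

\begin{lemma}\label{l:arcs}
Let $\eta$ and $\theta$ be formed in the original coordinate. Cut $F_1$ near each $x_i$ along the arc $|y|=R$ of the cusp coordinate. The integral of $\eta$ over these arcs tends to $0$ as $R\to\infty$, and $\langle\theta-\tilde\theta,L_1\rangle$ converges absolutely.
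\end{lemma}

\begin{proof}
By \eqref{e:H}, $x$ is bounded on $F_1$ near the cusp, so $|z|\asymp|w|\asymp|y|$ there in the cusp coordinate. Apply \eqref{e:law} to the change of coordinate. It alters $\lambda,\tilde\lambda$ by $O(1)$ and $a,\tilde a$ by $O(1/|y|)$. Hence $\eta=O(1/R)$ on the arcs, which have length $1$. For the second claim, $\theta_{\kappa_i}=0$ if $x_i=\infty$. Otherwise the original coordinate has derivative of order $y^{-2}$ with respect to the cusp coordinate, and \eqref{e:theta} gives $\theta_{\kappa_i},\tilde\theta_{\kappa_i}=O(y^{-2}\log|y|)$.
\end{proof}

The cut sides are still paired by $\kappa_i$. So the proof of Theorem \ref{t:formula} may be carried out on the cut polygon, with $R\to\infty$ at the end.

\begin{lemma}\label{l:family}
In the setting of Section \ref{s:var}, the pulled-back objects satisfy
\[
\ell=O(1),\quad \Psi=O(1/|y|),\quad K=O(1/y^2),\quad (\vartheta^\vep\circ f^\vep)(f^\vep_z)^2=O(e^{-2\pi|y|})
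\]
in the cusps, uniformly for small $\vep$. The same holds for their derivatives in $\vep$ and $\bar\vep$, and $h=O(1)$.
\end{lemma}

\begin{proof}
None of these objects changes when $f^\vep$ is composed with a M\"obius map, so we may assume that $f^\vep$ commutes with $z\mapsto z+1$. Let $H^\vep$ be the normalized Riemann map for $\Gamma^\vep$. Normalized solutions of the Beltrami equation, on the plane or on a half-plane, depend real analytically on the coefficient \cite{AB}. So $f^\vep$ and $H^\vep\circ f^\vep$ are smooth in $\vep$. Since $\mu$ vanishes for large $|y|$, both have the form \eqref{e:H} on a fixed half-plane. By Cauchy's formula, the corresponding functions $H_0$ are smooth in $\vep$ on a fixed disc about $0$. The estimates follow by substitution, as in Lemma \ref{l:cusp}.
\end{proof}

The lemma holds equally for several parameters, with $\vep\mu$ replaced by $\sum_k\vep_k\mu_k$. Thus \eqref{e:Scl} is a smooth function on $\mathfrak{D}(\Gamma)$ and may be differentiated under the integral sign. The one-forms to which Stokes' theorem is applied in Section \ref{s:var} are smooth on $\Omega$, invariant, and $O(1/|y|)$ in the cusps, so they give no boundary terms.

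\begin{thebibliography}{99}

\bibitem{Ah} L. V. Ahlfors, \emph{Quasiconformal reflections}, Acta Math. \textbf{109} (1963), 291--301.

\bibitem{AB} L. V. Ahlfors and L. Bers, \emph{Riemann's mapping theorem for variable metrics}, Ann. of Math. (2) \textbf{72} (1960), 385--404.

\bibitem{Al} E. Aldrovandi, \emph{On hermitian-holomorphic classes related to uniformization, the dilogarithm, and the Liouville action}, arXiv:math/0211055.

\bibitem{BE} F. Bonsante and C. El Emam, \emph{On immersions of surfaces into $SL(2,\mathbb{C})$ and geometric consequences}, arXiv:2002.00810.

\bibitem{BBVW} M. Bridgeman, K. Bromberg, F. Vargas Pallete and Y. Wang, \emph{Universal Liouville action as a renormalized volume and its gradient flow}, Duke Math. J. \textbf{174} (2025), arXiv:2311.18767.

\bibitem{Ep} C. L. Epstein, \emph{The hyperbolic Gauss map and quasiconformal reflections}, J. Reine Angew. Math. \textbf{372} (1986), 96--135.

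\bibitem{GMR} C. Guillarmou, S. Moroianu and F. Rochon, \emph{Renormalized volume on the Teichm\"uller space of punctured surfaces}, arXiv:1504.04721.

\bibitem{Kr} K. Krasnov, \emph{Holography and Riemann surfaces}, Adv. Theor. Math. Phys. \textbf{4} (2000), 929--979.

\bibitem{KS} K. Krasnov and J.-M. Schlenker, \emph{On the renormalized volume of hyperbolic 3-manifolds}, Comm. Math. Phys. \textbf{279} (2008), 637--668.

\bibitem{Mar} A. Marden, \emph{Outer circles: an introduction to hyperbolic 3-manifolds}, Cambridge University Press, 2007.

\bibitem{MNT} H. Mohammadi, A. Naseh and B. Taghavi, \emph{Renormalized volume, Polyakov anomaly and orbifold Riemann surfaces}, arXiv:2412.19137.

\bibitem{PTT} J. Park, L. A. Takhtajan and L.-P. Teo, \emph{Potentials and Chern forms for Weil--Petersson and Takhtajan--Zograf metrics on moduli spaces}, Adv. Math. \textbf{305} (2017), 856--894.

\bibitem{PT} J. Park and L.-P. Teo, \emph{Liouville action and holography on quasi-Fuchsian deformation spaces}, arXiv:1709.08787.

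\bibitem{Sch} G. Schumacher, \emph{The curvature of the Petersson--Weil metric on the moduli space of K\"ahler--Einstein manifolds}, in: Complex analysis and geometry, Plenum, New York, 1993, 339--354.

\bibitem{TT} L. A. Takhtajan and L.-P. Teo, \emph{Liouville action and Weil--Petersson metric on deformation spaces, global Kleinian reciprocity and holography}, Comm. Math. Phys. \textbf{239} (2003), 183--240.

\end{thebibliography}

\end{document}
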